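# Learning the Kohn–Sham potential with memory from density dynamics, with optimal data complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exact exchange-correlation potential of time-dependent density functional theory (TDDFT) depends on the whole history of the density. We give a method that learns this dependence from densities alone, and we prove that it converges. The Kohn–Sham system is supplemented by small Hamiltonian memory cells with a trained linear readout. For extended Hubbard chains over a fixed time interval, the learned functional reproduces both the density and the exact Kohn–Sham force to accuracy $\varepsilon$. This holds for all bounded driving fields that satisfy a standard non-degeneracy condition. Training needs $\exp[O(\log(1/\varepsilon)/\log\log(1/\varepsilon))]$ density snapshots, whatever the chain length and electron number, and we prove a matching lower bound. We also show that adiabatic and finite-memory functionals have an error that no training removes. For the continuum two-electron soft-Coulomb model we prove a weaker, mean-square convergence result.

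## 1. Introduction

The accuracy of a TDDFT calculation is set by its approximation to the Kohn–Sham (KS) potential $v_{KS}=v_{ext}+v_H+v_{xc}$. The Hartree-exchange-correlation part $v_{Hxc}=v_H+v_{xc}$ is a functional of the initial states and of the density at all earlier times [1, 2]. The adiabatic approximation discards this memory.

Yang and Whitfield [3] adapted Hamiltonian neural networks [4] to learn an adiabatic KS energy functional from dynamics, with no potentials in the training set. In their two-electron test, the propagation had to be recalibrated repeatedly and the learned potential missed the exact one. They attributed the wrong potential to memory and suggested recurrent models.

Memory-dependent neural functionals have been trained for two electrons in one dimension [5, 6] and recently in two dimensions [7]; see [8] for a review. The evidence for them is numerical. An exact delay equation for the reduced density matrix is known, but it requires the full many-body propagator [9]. On the mathematical side, the density-to-potential map has been constructed on lattices [10] and on the torus [11], and its computational complexity has been studied [12]. To our knowledge, no method has been proved to learn the exact functional with memory, and the amount of data needed has not been determined.

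Related questions have been studied for quantum observables. Driven dynamics can be learned from random driving [13], and locality gives learning guarantees for ground states and for dynamics [14, 15]. Auxiliary oscillators have been used to represent a given frequency-dependent kernel [16]. We borrow the force balance equation from [10], the Lieb–Robinson bound from [17], the regression analysis from [18], and the topological lower-bound method from [19].

For chains, we show that the dynamics and the potential can be learned together in the presence of memory, and we determine the data required up to a constant in the exponent. Section 2 constructs the method. Section 3 states the results, and section 4 discusses their limits. Proofs are in the appendices. We report no numerical experiments.

## 2. Kohn–Sham equations and Hamilton's equations with memory

### 2.1. Schrödinger equation and force balance

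As in [3], we work in one dimension. Consider electrons on sites $1,\dots,L$, where bond $b$ joins sites $b$ and $b+1$. Define

$$a_b=\sum_\sigma c^\dagger_{b+1,\sigma}c_{b\sigma},\qquad \hat P_b=\sum_{x>b}\hat n_x,\qquad F_b=v_{ext}(b)-v_{ext}(b+1).$$

The forces $F_b$ fix the potential up to a constant. The Hamiltonian is

$$\hat H(t)=\hat H_0-\sum_bF_b(t)\hat P_b,\qquad \hat H_0=-\sum_b(a_b+a_b^\dagger)+u_0\sum_x\hat n_{x\uparrow}\hat n_{x\downarrow}+\sum_{j=1}^ru_j\sum_x\hat n_x\hat n_{x+j}.\tag{1}$$

The couplings $u\in[-U,U]^{r+1}$, with $r\ge1$, are unknown to the learner. So is the initial state $\rho$, which may be any pure or mixed state commuting with the electron number.

The numbers $P_b=\langle\hat P_b\rangle$, together with the electron number, are equivalent to the density. Since $[\hat P_b,a_{b'}]=\delta_{bb'}a_b$, the current $\dot P_b$ is the expectation of $\hat\jmath_b=i(a_b-a_b^\dagger)$. A second derivative gives the force balance equation

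$$\ddot P_b=K_b[F]\,F_b+Q_b[F].\tag{2}$$

Here $K_b$ and $Q_b$ are the expectations of $\hat K_b=a_b+a_b^\dagger$ and $\hat Q_b=i[\hat H_0,\hat\jmath_b]$. They depend on $F$ at earlier times, and they carry all the memory.

The KS system is (1) with $u=0$ and forces $F^s$. It starts from a given determinant $\Phi_0$ with the same density and current as $\rho$. It obeys (2) with one-body quantities $K^s_b$ and $Q^s_b$. The Hxc force is $F^s-F$.

Fix $T>0$, $F_0\ge2$ and $0<\kappa\le1/4$. A measurable field with $|F_b|\le F_0$ is **regular up to time $T'$** if a bounded $F^s$ reproduces its density on $[0,T']$, and $K_b,K_b^s\ge\kappa$ there for all $b$. This is a quantitative form of the non-degeneracy condition of lattice TDDFT [10]. If initially $K_b,K^s_b\ge2\kappa$, all fields bounded by $F_0$ are regular up to a time independent of $L$ (Lemma 2).

For the chain, $C$ and $c$ denote positive constants depending only on $T,r,U,F_0,\kappa$.

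### 2.2. Memory cells and Hamilton's equations

Attach to bond $b$ the window $I_b=\{b-R+1,\dots,b+R\}\cap\{1,\dots,L\}$. Let $u^{(i)}$ run over the tensor grid in $[-U,U]^{r+1}$ with $k+1$ Chebyshev nodes per coordinate. Let $H_{b,i}(t)$ be (1) restricted to $I_b$, with couplings $u^{(i)}$.

The memory cell $(b,i)$ is a matrix $\mathcal U_{b,i}(t)$ that starts at the identity. Each column $\mathbf c=(\mathbf q+i\mathbf p)/\sqrt2$ obeys Hamilton's equations

$$\dot{\mathbf q}=\frac{\partial E}{\partial\mathbf p},\qquad\dot{\mathbf p}=-\frac{\partial E}{\partial\mathbf q},\qquad E=\mathbf c^\dagger H_{b,i}(t)\,\mathbf c .$$

This is the Hamiltonian form of the Schrödinger equation used in [3], so the cells stay unitary.

The feature vector $z_b[F](t)\in\mathbb R^D$ lists, for all $i$, the orthonormal real coordinates of the Hermitian matrices $\mathcal U_{b,i}^\dagger\hat K_b\mathcal U_{b,i}$ and $\mathcal U_{b,i}^\dagger\hat Q_b(u^{(i)})\mathcal U_{b,i}$. Thus $D\le2(k+1)^{r+1}256^R$. Only the linear readouts

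$$\tilde K_b=\alpha_b\cdot z_b,\qquad\tilde Q_b=\beta_b\cdot z_b$$

are trained.

Given a density history $n$ with bounded $\ddot P$, define two fields by

$$G^s_b=\frac{\ddot P_b-Q_b^s[G^s]}{\max(K_b^s[G^s],\kappa/2)},\qquad G_b=\Pi\!\left(\frac{\ddot P_b-\tilde Q_b[G]}{\max(\tilde K_b[G],\kappa/2)}\right),\tag{3}$$

where $\Pi$ clips to $[-2F_0,2F_0]$. These are locally Lipschitz differential equations for the KS orbitals and the cells. Both evolve unitarily, so the solutions are unique and global. The learned functional is

$$\tilde F^{Hxc}[n]=G^s-G.\tag{4}$$

It is a causal functional of the density and does not refer to the external field. Like the exact functional, it belongs to a given pair of initial states.

### 2.3. Machine learning the functional

A **snapshot** of accuracy $\eta$ gives all $P_b$ at one time in one run, each with error at most $\eta$. For a target accuracy $\varepsilon$, put

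$$\ell=\log(1/\varepsilon),\qquad\delta=\varepsilon^{4/3},\qquad R=\lceil A\ell/\log\ell\rceil,\qquad k=\lceil\ell\rceil,$$

with $A$ a sufficiently large constant.

Bonds that have full windows and are congruent modulo $2R$ form a group. Every other bond forms its own group, so there are at most $4R$ groups. The windows within a group are disjoint and are trained in the same runs. A **probe** consists of a field on one window, bounded by $2F_0$, and a time $t\le T$. It has a feature vector $z$. For each group, proceed as follows.

1. Start with $\Gamma=\delta^2\mathbb 1$. While some probe has $z^T\Gamma^{-1}z>1$, select it and add $zz^T$ to $\Gamma$. This step uses only the cells.
2. For each selected probe, apply its field in every window of the group, and zero force elsewhere, until time $t$. Then set all forces to $s$, with $s=0$ in one run and $s=1$ in another. Take snapshots of accuracy $\delta^3=\varepsilon^4$ at $t$, $t+\delta$ and $t+2\delta$.
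3. Let $d_s$ be the second difference quotient of $P_b$ in run $s$. Summing over the selected probes, set
$$\alpha_b=\Gamma^{-1}\sum z\,(d_1-d_0),\qquad\beta_b=\Gamma^{-1}\sum z\,d_0 .$$

The last step is ridge regression. No wavefunction or KS potential appears in the data.

## 3. Results

### 3.1. Hubbard chains

**Theorem 1 (convergence).** *There is $\varepsilon_0>0$, independent of $L,u,\rho,\Phi_0$, such that the following holds for $\varepsilon<\varepsilon_0$. The method uses at most*

$$\exp\!\left(\frac{C\log(1/\varepsilon)}{\log\log(1/\varepsilon)}\right)\tag{5}$$

*snapshots, and at most this many weights and memory variables per bond. Let $F$ be any field regular up to $T'\le T$, with exact density $n$ and exact KS force $F^s$. For all bonds, all sites and almost every $t\le T'$:*

*(a) At the exact density, $|\tilde F_b^{Hxc}[n]-(F^s_b-F_b)|\le\varepsilon$.*

*(b) The self-consistent KS equations with $\tilde F^s=F+\tilde F^{Hxc}[\tilde n]$ have exactly one solution with bounded forces. It satisfies*

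$$|\tilde F^s_b-F^s_b|\le\varepsilon,\qquad|\tilde n_x-n_x|\le\varepsilon .$$

The quantity (5) grows more slowly than any power of $1/\varepsilon$. One training set serves all regular fields, including discontinuous ones, and no recalibration is needed. Evaluating the right-hand sides of the cell equations costs $L\varepsilon^{-o(1)}$ operations.

**Theorem 2 (optimality).** *Take the Hubbard interaction with $u_0=U>0$ and the other couplings zero. For every small $\varepsilon$ there are $L$ and $\Phi_0$ with the following property. Suppose a deterministic method predicts $F^s$ within $\varepsilon$ for all regular fields and all initial states $\rho$ compatible with $\Phi_0$. Then in the worst case it needs at least*

$$\exp\!\left(\frac{c\log(1/\varepsilon)}{\log\log(1/\varepsilon)}\right)$$

*snapshots. This is so even if it knows $u$, receives exact data and chooses its runs adaptively. The same bound holds for the number of real parameters of any such model whose parameters depend continuously on $\rho$.*

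The last statement does not depend on how the model is trained. It applies equally to supervised learning from exact potentials.

### 3.2. Hubbard dimer

The cells never forget their past. This is necessary.

**Proposition 3.** *For the two-electron dimer with $u_0=3/2$, there are $\gamma>0$ and two fields, regular for all time, with the following property. Starting from the same initial states, they give the same density and the same KS orbital, up to a constant phase, for all $t\ge1$. Yet their exact Hxc forces differ by at least $2\gamma$ at arbitrarily late times.*

Consider a functional that sees only the initial states and the densities and KS states in a window $[t-T_w,t]$. For every $T_w$, it errs by at least $\gamma$ on one of these two runs. This covers adiabatic functionals, as in [3], and fixed-delay architectures, as in [7]. By Theorem 1, the error of (4) on both runs tends to zero on every fixed time interval.

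The example is a nonlinear counterpart of the known pole in the kernel of the asymmetric dimer [20]. It uses the link between memory and initial-state dependence found in [21].

### 3.3. Two-electron test

The continuum model of [3] lies outside Theorem 1, but a simpler learner converges for it. Let

$$\hat H(t)=\sum_{i=1,2}\left[-\tfrac12\partial_{x_i}^2+v_0(x_i)+f(t)V(x_i)\right]+W(x_1-x_2),\qquad|f|\le1 .$$

The functions $v_0,V,W$ are smooth and bounded, with bounded derivatives, and $W$ is even. The singlet initial state $\Psi_0$ ranges over a bounded subset of the Hilbert space $\mathcal H=\mathrm{Dom}\,(-\Delta+|x|^2)^4$. This includes the soft-Coulomb scattering problem of [3], with wave packets of varying width, position and momentum.

The density trajectory determines $j=-\int_{-\infty}^x\partial_tn$ and the vector

$$y=(n,n',n'',n''',j,j',g),\qquad g=\partial_tj+fnV' .$$

The Madelung equation for the doubly occupied orbital gives the exact KS force,

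$$F^s=-fV'+\frac1n\left[g+\Big(\frac{j^2}{n}+\frac{n'^2}{4n}\Big)'-\frac{n'''}4\right].\tag{6}$$

For inputs $\omega=(\Psi_0,f)$ we use a Volterra kernel in the style of [22],

$$\mathsf k_t(\omega,\omega')=|\langle\Psi_0,\Psi_0'\rangle_{\mathcal H}|^2\exp\int_0^tff' .$$

Start from $\tilde y_1=0$. After observing trajectory $\omega_m$, update for each $t$:

$$\tilde y_{m+1}(\omega)=\tilde y_m(\omega)+\big[y(\omega_m)-\tilde y_m(\omega_m)\big]\frac{\mathsf k_t(\omega_m,\omega)}{\mathsf k_t(\omega_m,\omega_m)}.\tag{7}$$

Fix $\nu>0$. Clip $\tilde y_m$ to the box where $n\ge\nu$ and all components obey the a priori bound of Appendix E. Inserting the result in (6) gives $\tilde F^s_m$.

**Theorem 4.** *For every sequence of inputs and every $t\le T$,*

$$\sum_{m\ge1}\int_{\{n(\omega_m)\ge\nu\}}\big|\tilde F_m^s(\omega_m)-F^s(\omega_m)\big|^2dx\le C',$$

*where $C'$ depends only on $T$, $\nu$, the potentials and the bound on $\Psi_0$.*

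Each term is the error on a trajectory not yet seen. For independent, identically distributed inputs, a predictor chosen uniformly among the first $M$ therefore has mean-square error at most $C'/M$ on a new input.

## 4. Conclusions

For extended Hubbard chains, densities alone suffice to learn the exact Hxc functional with memory. The required number of snapshots is $\exp[\Theta(\log(1/\varepsilon)/\log\log(1/\varepsilon))]$ and does not grow with the system.

The results have several limits.

- The constants grow rapidly with $T$, and we make no claim about performance at a given practical accuracy.
- We count expectation values, not individual quantum measurements, and we do not bound the cost of the one-time search for probes.
- The lower bound uses mixed initial states without a fixed electron number.
- Theorem 4 gives a predictor of the KS force from the initial state and the drive. It does not give a self-consistent density functional.

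Extending Theorem 1 to higher dimensions and to long-range interactions remains open.

## Appendix A. Locality

**Lemma 1.** *Let $O$ conserve the electron number, act on $[b-r,b+r+1]$, and have $\|O\|\le1$. Let $t\le T+1$ and $R>r$. For all bounded fields $F,F'$:*

*(i) Restricting the Hamiltonian to $I_b$ changes $\langle O\rangle(t)$ by at most $Ce^{-cR\log R}$.*

*(ii) $|\langle O\rangle_F(t)-\langle O\rangle_{F'}(t)|\le C\int_0^t\|F-F'\|_\infty$.*

*(iii) $|d\langle O\rangle/dt|\le C(1+\|F(t)\|_\infty)$.*

*Proof.* The commutator $[\hat P_{b'},O]$ vanishes unless bond $b'$ lies in the support of $O$, and then it has norm at most $C$. Also $\|[\hat H_0,O]\|\le C$. This gives (iii).

Put $A_b=\int_0^tF_b$ and conjugate by $e^{i\sum A_b\hat P_b}$. This removes the potential and replaces $a_b$ by $e^{-iA_b}a_b$. The Hamiltonian becomes $\sum_xh_x(t)$, where $h_x$ is Hermitian, even in the fermion operators and supported on $[x,x+r]$. We have $\|h_x\|\le h_*$ for a constant $h_*$ independent of $F$. The observable keeps its support and norm, and it becomes $C$-Lipschitz in $\|A(t)\|_\infty$.

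For any Hamiltonian of this form, write $O(t,s)=\mathcal U(t,s)^\dagger O\,\mathcal U(t,s)$. Let $B$ be even and supported on $[x,x+r]$. Differentiate $[O(t,s),B]$ in $t$, use the Jacobi identity, and drop the norm-preserving term. As in [17], this gives

$$\|[O(t,s),B]\|\le\|[O,B]\|+2\|O\|\sum_y\int_s^t\|[\mathcal U(t',s)^\dagger h_y(t')\mathcal U(t',s),B]\|\,dt' .$$

The sum has at most $3r+2$ terms, namely those overlapping $O$. Iterate this inequality. A chain of $m$ terms can reach $B$ only if $d=|x-b|\le(m+2)r$. Hence

$$\|[O(t,s),B]\|\le2\|B\|\sum_{m\ge\max(0,\,d/r-2)}\frac{[2h_*(3r+2)(T+1)]^m}{m!}\le C\|B\|(2+d)^{-cd}.\tag{8}$$

By Duhamel's formula, the evolutions of $O$ under two such Hamiltonians differ in norm by at most

$$\sum_x\int_0^t\|[h_x(s)-h'_x(s),O'(t,s)]\|\,ds .$$

In (i), only terms with $|x-b|\ge R-r$ contribute. In (ii), $\|h_x-h_x'\|\le4\|A-A'\|_\infty$. Summing (8) over $x$ proves both claims. ∎

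The lemma also applies to the KS system, by taking $u=0$.

**Lemma 2.** *If $K_b(0),K_b^s(0)\ge2\kappa$ for all $b$, then every field bounded by $F_0$ is regular up to a time $T_0\ge c$.*

*Proof.* Insert the exact $\ddot P$ in the first equation of (3). Then $|G^s_b|\le C$. By Lemma 1(iii), both $K_b$ and $K^s_b[G^s]$ stay at least $\kappa$ up to a time $T_0\ge c$. On this interval the maximum in (3) is inactive. The KS system therefore has the same $\ddot P$, and the same initial $P$ and $\dot P$, as the interacting one. ∎

## Appendix B. Proof of Theorem 1

**Step 1: accurate readouts exist.** By Lemma 1(i), for $A$ large, $K_b[F](t)$ and $Q_b[F](t)$ lie within $\delta$ of their window values. These values have the form

$$\varphi(u)=\operatorname{tr}\big(\rho_{I_b}\,\mathcal U_u^\dagger O(u)\,\mathcal U_u\big),$$

where $\rho_{I_b}$ is the reduced initial state and $O(u)$ is affine in $u$.

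Expand the Heisenberg operator in the interaction, whose norm on the window is at most $CR$. This gives a polynomial in $u$ of degree at most $k$. The remainder is at most $C(CR)^k/k!\le C(C/\log\ell)^k$, uniformly in $u$ and $F$.

Let $l_i$ be the Lagrange polynomials of the Chebyshev grid. They satisfy $\sum_i|l_i(u)|\le\Lambda=(1+\log(k+1))^{r+1}$. For small $\varepsilon$ it follows that

$$\Big|\varphi(u)-\sum_il_i(u)\varphi(u^{(i)})\Big|\le(1+\Lambda)\,C(C/\log\ell)^k\le\delta .$$

The sum equals $\theta\cdot z_b[F](t)$, where $\theta$ lists the coordinates of the matrices $l_i(u)\rho_{I_b}$. So each of $K_b$ and $Q_b$ lies within $2\delta$ of some $\theta\cdot z_b$. Here $\|\theta\|\le\Lambda$, and $\theta$ does not depend on $F$ or $t$.

**Step 2: the number of probes.** Both $D$ and $B^2=\sup\|z\|^2$ are at most $e^{CR}$. Each selection multiplies $\det\Gamma$ by $1+z^T\Gamma^{-1}z>2$. After $M$ selections, the arithmetic-geometric mean inequality gives

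$$2^M\le\Big(1+\frac{MB^2}{D\delta^2}\Big)^D .$$

Put $x=M/D$. Since $1+x\le2\cdot2^{x/2}$, we obtain

$$M\le2D\log_2(2+2B^2/\delta^2)\le e^{CR}.$$

Thus the selection stops, and afterwards every probe has $z^T\Gamma^{-1}z\le1$. The total number of snapshots is at most $24RM$. The weights and memory variables also number at most $e^{CR}$ per bond. This proves (5).

**Step 3: uniform accuracy.** By (2) and Lemma 1(iii),

$$d_s=sK_b(t)+Q_b(t)+O(\delta).$$

The measurement error contributes at most $4\delta^3/\delta^2$ to this. By Step 1, the labels in either regression are $\theta\cdot z_m+e_m$ with $|e_m|\le C\delta$. The fitted vector $\tilde\theta$ satisfies

$$\tilde\theta-\theta=\Gamma^{-1}\Big(\sum_mz_me_m-\delta^2\theta\Big).$$

We have $\|\Gamma^{-1/2}\sum_m z_me_m\|\le\|e\|_2$ and $\|\Gamma^{-1/2}\|\le1/\delta$. Every probe therefore obeys $|z\cdot(\tilde\theta-\theta)|\le C\delta\sqrt M+\delta\Lambda$. For all fields bounded by $2F_0$ and all $t\le T$, this gives

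$$|\tilde K_b[F]-K_b[F]|+|\tilde Q_b[F]-Q_b[F]|\le\varepsilon_1,\qquad\varepsilon_1=C\delta(\sqrt M+\Lambda)=\varepsilon^{4/3-o(1)}.\tag{9}$$

**Step 4: part (a).** Write $\tilde K^+=\max(\tilde K,\kappa/2)$. At the exact density, $F^s$ solves the first equation of (3), so $G^s=F^s$. Since $\Pi$ is a contraction that fixes $F_b$, equation (2) gives

$$|G_b-F_b|\le\frac2\kappa\Big|\big(K_b[F]-\tilde K^+_b[G]\big)F_b+Q_b[F]-\tilde Q_b[G]\Big| .$$

Because $K_b[F]\ge\kappa$, we have $|K_b[F]-\tilde K^+_b[G]|\le|K_b[F]-\tilde K_b[G]|$. Apply (9) to $G$, and then Lemma 1(ii):

$$\|G(t)-F(t)\|_\infty\le C\varepsilon_1+C\int_0^t\|G-F\|_\infty .$$

Grönwall's inequality gives $\|G-F\|_\infty\le C\varepsilon_1$, which is at most $\varepsilon$ for small $\varepsilon$.

**Step 5: part (b).** Let $\tilde F^s$ be a bounded KS force with density $\tilde n$. Consider an initial interval on which $K^s_b[\tilde F^s]>\kappa/2$ for all $b$. There $G^s=\tilde F^s$ by uniqueness in (3), so self-consistency is equivalent to $G=F$. Since $|F_b|<2F_0$, this is in turn equivalent to

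$$K^s_b[\tilde F^s]\,\tilde F^s_b+Q^s_b[\tilde F^s]=\tilde K_b^+[F]\,F_b+\tilde Q_b[F].\tag{10}$$

Solved for $\tilde F^s_b$, this is a locally Lipschitz equation for the orbitals. It has a unique solution while $K^s_b>\kappa/2$.

The exact force satisfies $K^s_b[F^s]F^s_b+Q^s_b[F^s]=K_b[F]F_b+Q_b[F]$, so $|F_b^s|\le C$. Subtract this identity from (10). Using (9) and Lemma 1(ii) for the KS system,

$$\|\tilde F^s(t)-F^s(t)\|_\infty\le C\varepsilon_1+C\int_0^t\|\tilde F^s-F^s\|_\infty .$$

The force error is therefore at most $C\varepsilon_1$. By Lemma 1(ii), so are the errors in $n_x$ and $K^s_b$. For small $\varepsilon$ this keeps $K_b^s[\tilde F^s]\ge3\kappa/4$. Existence, uniqueness and the error bounds thus extend to $T'$. ∎

## Appendix C. Proof of Theorem 2

Let $L$ be even and large, and put $m=L-1$ and $T'=\min(T,T_0)$. We construct exponentially many perturbations of the initial state, all visible in the density at site 1. Below, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert–Schmidt norms.

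**Step 1: orthogonal operators.** Write $a_b^+=a_b$ and $a_b^-=a_b^\dagger$. Put $\mathcal D=\sum_x\hat n_{x\uparrow}\hat n_{x\downarrow}$ and $\mathsf h_b^\pm=[\mathcal D,a_b^\pm]$. For $s\in\{\pm1\}^m$ define

$$X_s=[\mathsf h_m^{s_m},[\dots,[\mathsf h_1^{s_1},\hat n_1]\dots]] .$$

Then $[\hat P_b,X_s]=s_bX_s$. Hence the $X_s$ are mutually orthogonal, and they are orthogonal to $\mathbb 1$, $\hat n_x$ and $a_b^\pm$. They commute with the electron number, and $X_s^\dagger=\pm X_{-s}$.

We claim that $X_s\ne0$. First let $B$ be an odd operator on site $x$. With $\bar\sigma$ the opposite spin,

$$[\mathsf h_x^+,B]=\sum_\sigma\Big(c^\dagger_{x+1,\sigma}\hat n_{x+1,\bar\sigma}\{c_{x\sigma},B\}-c^\dagger_{x+1,\sigma}\{c_{x\sigma}\hat n_{x\bar\sigma},B\}\Big).$$

The four operators on site $x+1$ are linearly independent. So if the commutator vanishes, all four anticommutators vanish.

The conditions $\{c_{x\sigma},B\}=0$ exclude creation operators from the normal-ordered form of $B$. This leaves $B=\sum_\sigma\lambda_\sigma c_{x\sigma}$. Then $\{c_{x\sigma}\hat n_{x\bar\sigma},B\}=-\lambda_{\bar\sigma}c_{x\sigma}c_{x\bar\sigma}$ forces $B=0$. Taking adjoints gives the same conclusion for $\mathsf h_x^-$.

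Now use induction. The first commutator is $s_1\mathsf h_1^{s_1}\neq0$. After $b$ commutators, the operator acts on sites $1,\dots,b+1$ and changes $\hat n_{b+1}$ by $\pm1$. It therefore equals $\sum_\alpha E_\alpha B_\alpha$, with linearly independent $E_\alpha$ on sites up to $b$ and nonzero odd $B_\alpha$ on site $b+1$. The next commutator is $\sum_\alpha E_\alpha[\mathsf h^{s_{b+1}}_{b+1},B_\alpha]$, which is nonzero by the above. This proves the claim.

Each $X_s$ has integer entries in the occupation basis, so $\|X_s\|_2\ge1$. Let $\mathcal Y$ be the space of Hermitian elements of their span. It has real dimension $2^m$. For $Y\in\mathcal Y$,

$$\|Y\|_1\le2^L\|Y\|_2\le2^{L+m/2}\max_s|\operatorname{tr}(YX_s)|.\tag{11}$$

**Step 2: the density detects $\mathcal Y$.** Let $\mu(Y)$ be the supremum of $|\operatorname{tr}(Y\hat n_1(t))|$ over $t\le T'$ and fields bounded by 1. Here $\hat n_1(t)$ is the Heisenberg operator.

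Put $\hat H_b=\hat H_0-\hat P_b$ for $1\le b\le m$. We have

$$\hat P_b=\hat H_0-\hat H_b,\qquad a_b^\pm=-\tfrac12\big([\hat P_b,[\hat P_b,\hat H_0]]\pm[\hat P_b,\hat H_0]\big),\qquad U\mathcal D=\hat H_0+\sum_b(a_b^++a_b^-).$$

So $\operatorname{ad}\mathsf h_b^\pm$ is a linear combination of products of at most six of $\operatorname{ad}\hat H_0,\dots,\operatorname{ad}\hat H_m$. The absolute values of the coefficients sum to at most $Cm$. Consequently $X_s$ is a combination of operators

$$\operatorname{ad}\hat H_{w_1}\cdots\operatorname{ad}\hat H_{w_p}\,\hat n_1,\qquad p\le6m,$$

with absolute coefficients summing to at most $(Cm)^m$.

For each such word consider

$$\psi(t_1,\dots,t_p)=\operatorname{tr}\big(Ye^{it_1\operatorname{ad}\hat H_{w_1}}\cdots e^{it_p\operatorname{ad}\hat H_{w_p}}\hat n_1\big),\qquad0\le t_i\le a=\frac{T'}{6m}.$$

This is the response to a piecewise constant field bounded by 1, so $|\psi|\le\mu(Y)$. Since $\|\hat H_w\|\le Cm$, the Taylor polynomial of total degree $m^2$ approximates $\psi$ on this cube within $e^{-m^2}\|Y\|_1$ for large $m$.

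Markov's inequality bounds the derivative of a polynomial of degree $m^2$ on $[0,a]$ by $2m^4/a$ times its maximum. Applying it in each variable gives

$$|\partial_1\cdots\partial_p\psi(0)|\le(2m^4/a)^{6m}\big(\mu(Y)+e^{-m^2}\|Y\|_1\big).$$

The left side is the modulus of the trace of $Y$ against the word. Summing over words and using (11), we obtain for large $m$

$$\mu(Y)\ge e^{-Cm\log m}\|Y\|_1.\tag{12}$$

**Step 3: admissible initial states.** Let $\Phi_0$ have spin-up orbitals $(e_{2i-1}+e_{2i})/\sqrt2$ and spin-down orbitals $(e_{2i}+e_{2i+1})/\sqrt2$. Here $1\le i\le L/2$, the $e_x$ are site orbitals, and $e_{L+1}=e_1$. This state has $n_x=1$, zero current and $K_b^s=1$. Put

$$\rho_Y=\tfrac12|\Phi_0\rangle\langle\Phi_0|+\tfrac124^{-L}\mathbb 1+Y,\qquad Y\in\mathcal Y,\quad\|Y\|_1\le\tfrac124^{-L}.$$

Each $\rho_Y$ is a state with $n_x=1$, zero current and $K_b=1/2$. By Lemma 2, all fields bounded by 1 are regular up to $T'$ for all these states.

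Take $\|Y\|_1=\frac124^{-L}$, and suppose a method gives the same output for $\rho_Y$ and $\rho_{-Y}$. Their exact KS forces then differ by at most $2\varepsilon$. By Lemma 1(ii), their densities differ by at most $C\varepsilon$, so $\mu(Y)\le C\varepsilon$. This contradicts (12) if we choose $m$ to be the largest odd integer below $c\ell/\log\ell$, with $c$ small.

**Step 4: counting.** Run the method on $\rho_{Y=0}$ and suppose it takes $S$ snapshots. These are at most $SL$ linear functionals of the initial state. If $SL<2^m$, they all vanish on some $Y\in\mathcal Y$ of norm $\frac124^{-L}$. On $\rho_{\pm Y}$ the method then receives the same answers, makes the same choices and returns the same output. Step 3 excludes this, so $S\ge2^m/L$.

Finally, suppose a model has fewer than $2^m$ parameters that depend continuously on $\rho$. By the Borsuk–Ulam theorem, they coincide at some pair $\pm Y$ on the sphere $\|Y\|_1=\frac124^{-L}$. Step 3 excludes this too. ∎

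## Appendix D. Proof of Proposition 3

In the singlet sector, $\hat P=\operatorname{diag}(0,1,2)$. At the static force $F=1$,

$$H_*=\begin{pmatrix}3/2&-\sqrt2&0\\-\sqrt2&-1&-\sqrt2\\0&-\sqrt2&-1/2\end{pmatrix},\qquad\psi_0=\frac{(1,2\sqrt2,2)^T}{\sqrt{13}} .$$

The vector $\psi_0$ is the ground state, with energy $-5/2$ and $K=24/13$. The spectrum of this tridiagonal matrix is simple, so the excitation energies satisfy $0<\omega_1<\omega_2$.

The vectors $\psi_0$, $\hat P\psi_0$ and $H_*\hat P\psi_0$ have determinant $-4\sqrt2/13^{3/2}\neq0$. Hence $\langle\psi_i|\hat P|\psi_0\rangle\ne0$ for both excited states. The first run starts in $\psi_0$ and keeps $F=1$.

For the second run, note that $f\mapsto(\int_0^1e^{i\omega_it}f\,dt)_{i=1,2}$ maps real bounded functions onto $\mathbb C^2$. By first-order perturbation theory and the inverse function theorem, fields near 1 reach every ray near $\psi_0$ at $t=1$.

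The constraints $\langle\hat P\rangle=16/13$ and $\langle\hat\jmath\rangle=0$ have independent differentials at $\psi_0$. Indeed, $(\hat P-16/13)\psi_0$ is real and nonzero, while $\hat\jmath\psi_0$ is imaginary and nonzero. So we can reach a nearby ray, different from $\psi_0$, that satisfies both constraints.

For $t>1$ apply the feedback $F=-Q/K$. By (2), the density stays constant. Moreover $d\langle H_*\rangle/dt=(F-1)\dot P=0$. The state thus remains near $\psi_0$ for all time, with a fixed positive excitation energy.

Suppose $F(t)\to1$. A limit point $\sum_i\xi_i\psi_i$ of the trajectory would then evolve under $H_*$ with constant $P$, and it would have $\xi_0\ne0$. The component of $P(t)$ at frequency $\omega_2$ forces $\xi_2=0$. The component at $\omega_1$ then forces $\xi_1=0$. This contradicts the positive excitation energy, so $\limsup|F(t)-1|>0$.

Start the KS system in the doubly occupied positive orbital with the initial density. For a doubly occupied orbital, $(K^s)^2=4n_1n_2-j^2$, which stays near its initial value in both runs. So the solution of the first equation in (3) is never clipped, and both runs are regular.

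With $K^s>0$, the density and current fix the orbital up to a phase. For $t>1$ the two runs therefore have the same KS state and the same $F^s=-Q^s/K^s$. Their Hxc forces differ by $|F(t)-1|$. ∎

## Appendix E. Proof of Theorem 4

Each component of $y$ is a finite sum of terms

$$\int w(x,x_2)\,\overline{\partial^\alpha\Psi}\,\partial^\beta\Psi\,dx_2,$$

with $w$ bounded and time-independent, and $|\alpha|,|\beta|\le3$. Sobolev embedding in $x$ gives $\|\partial^\alpha\Psi\|_{L^\infty_xL^2_{x_2}}\le C\|\Psi\|_{H^4}$. So $y$ is the diagonal of a bounded sesquilinear map from $H^4\times H^4$ to $L^2\cap L^\infty$.

For large $b_0$, the $H^4$ norm is equivalent to $\|(\hat H|_{f=0}+b_0)^2\Psi\|$, which the undriven propagator preserves. Multiplication by $V(x_1)+V(x_2)$ is bounded on $H^4$. The Dyson series in $f$ therefore converges in $H^4$. It gives an a priori bound on $\|y\|_\infty$ and the expansion

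$$y(t)=\sum_{p\ge0}\int_{t>t_1>\dots>t_p>0}\chi_p(t,t_1,\dots,t_p)[\Psi_0,\Psi_0]\;f(t_1)\cdots f(t_p)\,dt_1\cdots dt_p .$$

The sesquilinear maps $\chi_p:H^4\times H^4\to L^2$ have norm at most $C^{p+1}$.

Define the feature

$$\phi(\omega)=|\Psi_0\rangle\langle\Psi_0|\otimes\big(f(t_1)\cdots f(t_p)\big)_{p\ge0} .$$

Its first factor is a Hilbert–Schmidt operator on $\mathcal H$. Its second lies in the direct sum of the $L^2$ spaces of the time simplices. Then $\langle\phi(\omega),\phi(\omega')\rangle=\mathsf k_t(\omega,\omega')$, and $y=\Theta\phi$ for a linear map $\Theta$.

Let $e_a$ be the oscillator eigenfunctions, normalized in $\mathcal H$. Level $\mu\geq1$ has multiplicity $\mu$, and its eigenfunctions have $H^4$ norm $O(\mu^{-2})$. Hence $\sum_a\|e_a\|_{H^4}^2<\infty$, and

$$\|\Theta\|_{HS}^2\le\Big(\sum_a\|e_a\|^2_{H^4}\Big)^2\sum_pC^{2p+2}\frac{T^p}{p!}<\infty .$$

Write $\tilde y_m=\Theta_m\phi$. The update (7) projects $\Theta_m$ orthogonally onto the affine space of maps that fit $\omega_m$. This space contains $\Theta$, so

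$$\|\Theta_{m+1}-\Theta\|_{HS}^2=\|\Theta_m-\Theta\|_{HS}^2-\frac{\|\tilde y_m(\omega_m)-y(\omega_m)\|_{L^2}^2}{\mathsf k_t(\omega_m,\omega_m)} .$$

The denominators are uniformly bounded. Summing over $m$ therefore bounds $\sum_m\|\tilde y_m(\omega_m)-y(\omega_m)\|_{L^2}^2$.

Where $n\ge\nu$, the exact $y$ lies in the clipping box, so clipping does not increase the error. On that box, (6) is a Lipschitz function of the seven components of $y$. The theorem follows. ∎
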